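\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage[inline]{enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dir}{dir}
\newcommand{\E}{\mathbb E}
\newcommand{\Conf}{\mathcal C}

\title{The Competitive Ratio of Mobile User Tracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the mobile user problem of Awerbuch and Peleg, the nodes of a network
maintain a distributed directory through which each of them can reach a
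moving user. We prove that the optimal randomized competitive ratio on
$n$-node networks is $\Theta(\log n)$, by removing the $\log\log n$ factor
from the 1992 lower bound of Alon, Kalai, Ricklin and Stockmeyer. We also
improve the deterministic upper bound from $O(\log^2 n)$ to
$O(\log^{3/2}n)$, with no restriction on the edge lengths.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{network} is a connected undirected graph with positive edge
lengths. We denote its node set by $V$, put $n=|V|\ge2$, and write $d$ for
the shortest-path metric and
\[
 B(x,r)=\{y\in V:d(x,y)\le r\}
\]
for its balls. A \emph{user} resides at one of the nodes, and requests of
two kinds arrive one at a time. A \emph{move} takes the user from its node
$u$ to another node $u'$, and activates both $u$ and $u'$. A \emph{find}
activates a node $v$, and has to result in the activation of the node at
which the user resides.

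A \emph{protocol} specifies how an activated node updates its own memory
and which messages it sends to its neighbors. The delivery of a message
activates its recipient, and nodes are otherwise idle. Messages may be
delivered in any order, and all of them are delivered before the next
request arrives. Each message costs the length of the edge that it
crosses. Every node knows the network, and there is no limit on memory,
computation or message size. A randomized protocol may use a random string
shared by all nodes.

For a request sequence $\sigma$, let $\opt(\sigma)$ be the sum of $d(u,u')$
over its moves and of $d(v,u)$ over its finds, where $u$ is the position
of the user when the request arrives. A protocol is
\emph{$\alpha$-competitive} if, for some constant $\beta$,
\[
 \E\cost(\sigma)\le\alpha\cdot\opt(\sigma)+\beta
 \qquad\text{for every fixed }\sigma .
\]
Thus $\alpha$ measures how much the network loses because a searching node
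does not know where the user is.

Awerbuch and Peleg~\cite{AP90,AP95} introduced this problem and gave a
deterministic protocol that is $O(\log^2n)$-competitive when the edge
lengths are polynomially bounded. Alon, Kalai, Ricklin and
Stockmeyer~\cite{AKRS} proved that
\begin{equation}
\label{eq:akrs}
 \alpha=\Omega(\log n/\log\log n)
\end{equation}
for deterministic and randomized protocols on hypercubes, on strong
expanders and on suitable graphs of large girth. With randomization, the
ratio $O(\log n)$ is attained by running the Arrow protocol~\cite{Ray,DH}
on the random tree of Fakcharoenphol, Rao and Talwar~\cite{FRT};
see~\cite{GK}. As far as we know, neither \eqref{eq:akrs} nor the
deterministic ratio $O(\log^2n)$ has been improved for general networks.
Directories of this kind are used in distributed data management, mutual
exclusion and transactional memory; see \cite{BFR,Ray,DH,HS,SB,GK}.

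We obtain three results.
\begin{enumerate}[label=(\Alph*),leftmargin=2.2em]
\item\label{intro:lower}
Every protocol on the hypercube has competitive ratio $\Omega(\log n)$.
This settles the randomized problem up to a constant factor.
\item\label{intro:upper}
Every network has a deterministic $O(\log^{3/2}n)$-competitive protocol.
\item\label{intro:degree}
In the directory behind \ref{intro:upper}, the product of the read degree
and the write degree is optimal up to a factor $O(\log\log n)$.
\end{enumerate}

For \ref{intro:lower}, we count the directions of the cube that a
connected set of nodes can use, rather than its nodes. For
\ref{intro:upper}, we keep the hierarchy of regional matchings and
forwarding pointers of~\cite{AP95}, but let the range of each matching
depend on the local growth of the metric. The update costs then telescope
over the scales, as the corresponding estimates do in~\cite{FRT,MN07}.
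This leaves room to shift work from finds to moves, which we do with a
square-root saving of the kind found for tree covers by Petruschka,
Petruschka and Tzalik~\cite{PPT}.

\begin{theorem}[Competitive tracking]
\label{thm:main}
There is a universal constant $C$ for which the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item\label{main:lower}
Every $\alpha$-competitive protocol, deterministic or randomized, on the
hypercube $\{0,1\}^D$ with unit edge lengths satisfies
\[
 \alpha\ge\tfrac18\bigl\lfloor D/10^6\bigr\rfloor .
\]
\item\label{main:upper}
Let $m,w$ be positive integers with $mw\ge\log_2n$. Every $n$-node network
has a deterministic protocol in which each find costs at most
$Cm\log_2n$ times its distance from the user, and the moves in any request
sequence together cost at most $Cw\log_2n$ times their total length.
\end{enumerate}
\end{theorem}

The constants have not been tuned; the proof gives $C=20000$.

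The known upper bound that matches \ref{main:lower} takes only a few
lines. By~\cite{FRT}, with Steiner nodes removed as in~\cite{Gup}, there
is a random weighted tree $T$ on $V$ such that $d\le d_T$ and
$\E\,d_T(x,y)\le O(\log n)\,d(x,y)$ for all $x,y\in V$. Let each node store
its neighbor in $T$ in the direction of the user. A find follows these
pointers, and a move reverses them along the tree path between its
endpoints. Simulating tree edges by shortest paths gives an
$O(\log n)$-competitive protocol. Hence the optimal randomized ratio over
networks with at most $n$ nodes is $\Theta(\log n)$.

The choice $m=w=\lceil\sqrt{\log_2n}\,\rceil$ in \ref{main:upper} gives
\ref{intro:upper}, with $\beta=0$. We do not determine the optimal
deterministic ratio, which now lies between $\Omega(\log n)$ and
$O(\log^{3/2}n)$.

Section~\ref{sec:decompositions} constructs the regional matchings and
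proves \ref{intro:degree}. Section~\ref{sec:upper} builds the
deterministic protocol from them. Section~\ref{sec:lower}, which can be
read on its own, proves the lower bound.

\section{Decompositions and regional matchings}
\label{sec:decompositions}

For $\Delta>0$ and $x\in V$, define the \emph{local growth}
\[
 h_\Delta(x)=1+\ln\frac{|B(x,\Delta)|}{|B(x,\Delta/8)|}.
\]
The function $r\mapsto\ln|B(x,r)|$ is nondecreasing with values in
$[0,\ln n]$. Therefore
\begin{equation}
\label{eq:telescoping}
 1\le h_\Delta(x)\le1+\ln n\le n,
 \qquad
 \sum_{j\ge0}\bigl(h_{2^j}(x)-1\bigr)\le3\ln n .
\end{equation}

Our starting point is the padding estimate of Mendel and
Naor~\cite{MN07} for the random partition of Calinescu, Karloff and
Rabani~\cite{CKR}. We reproduce its proof in the form that we need.

\begin{lemma}[Local padding]
\label{lem:padding}
For every $\Delta>0$ there is a random map $\varphi:V\to V$ such that
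every $x\in V$ satisfies $d(x,\varphi(x))\le\Delta/2$ and
\[
 \Pr\Bigl[\varphi\text{ is constant on }
 B\Bigl(x,\frac{\Delta}{16h_\Delta(x)}\Bigr)\Bigr]>\frac12 .
\]
\end{lemma}

\begin{proof}
Choose $r$ uniformly in $[\Delta/4,\Delta/2]$ and, independently, a
uniformly random order of $V$. Let $\varphi(y)$ be the first node of
$B(y,r)$.

Fix $x$, and put $s=\Delta/(16h_\Delta(x))$ and $f(t)=\ln|B(x,t)|$. For
$y\in B(x,s)$ we have $B(x,r-s)\subseteq B(y,r)\subseteq B(x,r+s)$. So
$\varphi$ is constant on $B(x,s)$ whenever the first node of $B(x,r+s)$
belongs to $B(x,r-s)$. Given $r$, this has probability
$\exp(f(r-s)-f(r+s))$. Since $s\le\Delta/16$,
\[
 \E\bigl[f(r+s)-f(r-s)\bigr]
 =\frac4\Delta\Bigl(\int_{\Delta/2-s}^{\Delta/2+s}f
   -\int_{\Delta/4-s}^{\Delta/4+s}f\Bigr)
 \le\frac{8s}\Delta\bigl(f(\Delta)-f(\Delta/8)\bigr)\le\frac12 .
\]
By Jensen's inequality, the probability in the lemma is at least
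$e^{-1/2}>1/2$.
\end{proof}

A regional matching~\cite{AP95} gives each node a set of places to write
and a set of places to read, so that what is written from $x$ can be read
from all nearby nodes. In the next lemma the meaning of ``nearby'' varies
with $x$. The arrangement into groups in its proof resembles the
row--column scheme of distributed match-making~\cite{MV}. It is a
counterpart of the theorem of~\cite{PPT} that a Ramsey tree cover with $k$
trees yields a tree cover with $O(\sqrt k)$ trees and three times the
distortion.

\begin{lemma}[Regional matching with a local range]
\label{lem:matching}
Let $\Delta>0$, and let $m,w$ be positive integers with $mw\ge\log_2n$.
There are sets $R(x),W(x)\subseteq B(x,\Delta/2)$, for $x\in V$, and a
function $\rho:V\to(0,\Delta/6]$ such that, for all $x,y\in V$:
\begin{enumerate}[label=(\alph*)]
\item\label{match:size}
 $|R(x)|\le m$ and $|W(x)|\le w$;
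\item\label{match:lipschitz}
 $|\rho(x)-\rho(y)|\le d(x,y)/6$;
\item\label{match:growth}
 $\rho(x)\ge\Delta/(96h_\Delta(x))$;
\item\label{match:meet}
 if $d(x,y)<2\rho(x)$, then $W(x)\cap R(y)\ne\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{depth} of a map $\varphi:V\to V$ at $x$ by
\[
 p_\varphi(x)=\min\bigl(\{\Delta\}\cup
 \{d(x,y):\varphi(y)\ne\varphi(x)\}\bigr).
\]
The function $p_\varphi$ is $1$-Lipschitz. Indeed, if
$\varphi(x)=\varphi(y)$, then $p_\varphi(x)$ and $p_\varphi(y)$ are
truncated distances to the same set, and otherwise both lie in
$[0,d(x,y)]$.

Take $mw$ independent maps from Lemma~\ref{lem:padding}. For a given $x$,
the probability that all of them have depth less than
$\Delta/(16h_\Delta(x))$ at $x$ is less than $2^{-mw}\le1/n$. Fix an
outcome in which this happens at no node, and put
\[
 \rho(x)=\tfrac16\max_\varphi p_\varphi(x),
\]
where $\varphi$ runs over the chosen maps. Then \ref{match:lipschitz} and
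\ref{match:growth} hold.

Divide the maps into $w$ groups of $m$ maps each. To form $W(x)$, take
from each group one map $\varphi$ that is deepest at $x$ within that
group, and include $\varphi(x)$. To form $R(y)$, take one group that
contains a map of depth $6\rho(y)$ at $y$, and include $\varphi(y)$ for
all $\varphi$ in that group. This gives \ref{match:size}.

Suppose that $\delta=d(x,y)<2\rho(x)$. The group used for $R(y)$ contains
a map $\psi$ with $p_\psi(y)=6\rho(y)$. If $\varphi$ is the map from this
group that was used for $W(x)$, then
\[
 p_\varphi(x)\ge p_\psi(x)\ge6\rho(y)-\delta\ge6\rho(x)-2\delta>\delta .
\]
Hence $\varphi(x)=\varphi(y)$, and this node lies in $W(x)\cap R(y)$.
\end{proof}

The hypothesis on $mw$ is nearly necessary. The obstruction is
topological, as are the recent lower bounds for tree covers; see
\cite{CHTX} and its references. We use Lebesgue's covering
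theorem~\cite[Chapter~IV]{HW}: if a $D$-dimensional solid cube is covered
by finitely many closed sets, none of which meets two opposite facets,
then some point lies in at least $D+1$ of the sets.

\begin{proposition}
\label{prop:degree}
Let $V=\{0,\ldots,K\}^D$ with the $\ell_\infty$ metric, and let
$0<\Delta<K-2$. Suppose that $R(x),W(x)\subseteq B(x,\Delta/2)$ satisfy
$|R(x)|\le m$ and $|W(x)|\le w$, and that $W(x)\cap R(y)\ne\varnothing$
whenever $d(x,y)\le1$. Then $mw\ge D+1$.
\end{proposition}

\begin{proof}
For $z\in V$, extend the function $y\mapsto\mathbf 1_{\{z\in R(y)\}}$ to a
continuous function $f_z$ on $[0,K]^D$ by multilinear interpolation on
each unit cube. Put $F_z=\{\xi:f_z(\xi)\ge1/w\}$. Since $\sum_zf_z\le m$,
no point lies in more than $mw$ of these closed sets.

Let $\xi$ belong to a unit cube, and let $x$ be a vertex of that cube. The
set $W(x)$ meets $R(y)$ for every vertex $y$ of the cube, so
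$\sum_{z\in W(x)}f_z(\xi)\ge1$. It follows that the sets $F_z$ cover
$[0,K]^D$. Every point of $F_z$ is within distance $\Delta/2+1$ of $z$,
so $\diam(F_z)<K$. Lebesgue's theorem now gives $mw\ge D+1$.
\end{proof}

For $K=D^2$ we have $\log n=\Theta(D\log D)$. Taking $\Delta$ to be a
large constant multiple of $\log n$, we see that the conclusion of
Lemma~\ref{lem:matching} requires $mw=\Omega(\log n/\log\log n)$ on these
networks. This is \ref{intro:degree}.

\section{The deterministic protocol}
\label{sec:upper}

This section proves Theorem~\ref{thm:main}\ref{main:upper}. Scale the
metric so that its smallest positive distance is $1$, and let $L$ be the
least integer with $2^L\ge96\diam(V)$. For $0\le j\le L$, let
$R_j,W_j,\rho_j$ be given by Lemma~\ref{lem:matching} with $\Delta=2^j$.
Since $h_{2^L}\equiv1$,
\begin{equation}
\label{eq:extreme-levels}
 \rho_0(x)<1,\qquad \rho_L(x)\ge\diam(V)\qquad(x\in V).
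\end{equation}

\begin{definition}[Directory]
\label{def:directory}
A \emph{directory} for a user at $u$ consists of a list of
\emph{anchors} $a_0,\ldots,a_L\in V$, stored at $u$, together with records
and pointers that satisfy the following conditions.
\begin{enumerate}[label=(D\arabic*)]
\item\label{inv:close}
 $d(a_j,u)\le\rho_j(a_j)$ for every $j$.
\item\label{inv:record}
 The nodes that hold a level-$j$ record are exactly those of $W_j(a_j)$,
 and each such record names $a_j$.
\item\label{inv:pointer}
 For $j\ge1$, the level-$j$ pointer stored at $a_j$ names $a_{j-1}$.
\end{enumerate}
\end{definition}

By \eqref{eq:extreme-levels}, condition \ref{inv:close} forces $a_0=u$.
Initially all anchors are at the starting position of the user.

A find at $v\ne u$ queries the nodes of $R_j(v)$ for a level-$j$ record,
for $j=0,1,\ldots$ in turn, until a query succeeds. It then sends a
message to the anchor named in the record, and this message follows the
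pointers down to $a_0$.

For a move from $u$ to $u'$, let $J$ be the largest index with
$d(a_J,u')>\rho_J(a_J)$. We call $J$ the \emph{height} of the move. By
\eqref{eq:extreme-levels}, it exists and is less than $L$. The node $u$
erases the records of levels $0,\ldots,J$, waits for acknowledgments, and
sends the list of anchors to $u'$. The node $u'$ becomes the anchor of
these levels and writes their new records and pointers. Finally, it
redirects the level-$(J+1)$ pointer at $a_{J+1}$ to itself. These steps
restore \ref{inv:record} and \ref{inv:pointer}, and \ref{inv:close} holds
above level $J$ because $J$ is maximal.

\begin{lemma}
\label{lem:single-costs}
A find at distance $r>0$ from the user reaches the user at a cost of at
most $768m(1+\ln n)r$. A move of length $\ell$ and height $J$ costs at
most $\ell+5w2^J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:matching}\ref{match:meet}, a find at $v$ succeeds at
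level $j$ if $d(a_j,v)<2\rho_j(a_j)$. This is true at level $L$, and by
\ref{inv:close} it is true whenever $r<\rho_j(a_j)$. Let $j$ be the level
at which the queries stop. If $j\ge1$, then $r\ge\rho_{j-1}(a_{j-1})$, and
Lemma~\ref{lem:matching}\ref{match:growth} gives
\[
 2^j\le192(1+\ln n)r .
\]
The same bound holds for $j=0$, because $r\ge1$. The queries and their
answers cost at most $\sum_{i\le j}m2^i\le2m2^j$. Since $R_j(v)$ meets
$W_j(a_j)$, we have $d(v,a_j)\le2^j$. By \ref{inv:close},
$d(a_i,a_{i-1})\le2^i/4$, so following the pointers costs at most
$2^j/2$. The total is at most $4m2^j$.

During a move, each old level-$j$ record is within distance
$2^j/6+2^j/2$ of $u$, and each new one is within distance $2^j/2$ of $u'$.
Level $j$ therefore costs at most $2w2^j$, acknowledgments included. The
list of anchors travels a distance $\ell$, and the message to $a_{J+1}$
costs at most $2^{J+1}/6$. Summing over $j\le J$ gives the second
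assertion.
\end{proof}

A short move can have large height, so the heights have to be amortized.

\begin{lemma}[Charging]
\label{lem:charging}
Let $u_0,u_1,\ldots,u_N$ be the successive positions of the user. Put
$\ell_k=d(u_{k-1},u_k)$, and let $J_k$ be the height of the $k$th move.
Then
\[
 \sum_{k=1}^N2^{J_k}\le3600\log_2n\sum_{k=1}^N\ell_k .
\]
\end{lemma}

\begin{proof}
The charge of move $k$ at level $j$ is
\[
 q_j(k)=
 \begin{cases}
  \min\{2^j,\ h_{2^j}(u_{k-1})\,\ell_k\},&\text{if }2^j\le192n^2\ell_k,\\
  0,&\text{otherwise}.
 \end{cases}
\]
Fix $k$. The levels with $2^j\le\ell_k$ contribute at most $2\ell_k$ to
$\sum_jq_j(k)$. At most $1+\log_2(192n^2)$ other levels have a nonzero
charge, so \eqref{eq:telescoping} yields
\begin{equation}
\label{eq:total-charge}
 \sum_jq_j(k)\le\bigl(3+\log_2(192n^2)+3\ln n\bigr)\ell_k
 \le16\,\ell_k\log_2n .
\end{equation}

Now consider a move $i$ of height $j$. Let $s<i$ be the last earlier move
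of height at least $j$, or $s=0$ if there is none. We claim that
\begin{equation}
\label{eq:interval-charge}
 \sum_{s<k\le i}q_j(k)\ge\frac{2^j}{224}.
\end{equation}
Put $\varrho=\rho_j(u_s)$. The level-$j$ anchor stays at $u_s$ until move
$i$. Hence
\[
 d(u_s,u_{k-1})\le\varrho\quad(s<k\le i),
 \qquad d(u_s,u_i)>\varrho .
\]
By Lemma~\ref{lem:matching}\ref{match:lipschitz}, we have
$\rho_j(u_{k-1})\le7\varrho/6$ for $s<k\le i$, and then
Lemma~\ref{lem:matching}\ref{match:growth} gives
\begin{equation}
\label{eq:growth-on-interval}
 h_{2^j}(u_{k-1})\ge\frac{2^j}{112\varrho}\qquad(s<k\le i).
\end{equation}

Erase the loops from the walk $u_s,\ldots,u_i$. Fewer than $n$ moves
remain, and their total length exceeds $\varrho$. Consequently the set
\[
 A=\{k:s<k\le i,\ \ell_k\ge\varrho/(2n)\}
\]
satisfies $\sum_{k\in A}\ell_k>\varrho/2$. Since $\varrho\ge2^j/(96n)$,
every $k\in A$ has $2^j\le192n^2\ell_k$. Using
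\eqref{eq:growth-on-interval}, we conclude that
\[
 \sum_{k\in A}q_j(k)
 \ge\min\Bigl\{2^j,\ \frac{2^j}{112\varrho}\sum_{k\in A}\ell_k\Bigr\}
 \ge\frac{2^j}{224},
\]
which proves \eqref{eq:interval-charge}.

Distinct moves of the same height have disjoint intervals $(s,i]$. Summing
\eqref{eq:interval-charge} over all moves therefore uses each $q_j(k)$ at
most once. The lemma follows from \eqref{eq:total-charge}, as
$224\cdot16<3600$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:upper}]
Lemma~\ref{lem:single-costs} gives the bound for finds. Finds do not
change the directory, so Lemmas~\ref{lem:single-costs}
and~\ref{lem:charging} bound the cost of all moves by
$(1+18000\,w\log_2n)\sum_k\ell_k$.
\end{proof}

\section{The lower bound}
\label{sec:lower}

We now work in the hypercube $\{0,1\}^D$, where the cost of a request is
the number of its messages. Messages will always be delivered in the order
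in which they were sent. Until the proof of the theorem itself, the
protocol is deterministic.

\begin{definition}[Trace]
\label{def:trace}
A \emph{configuration} is the list of the states of all nodes between two
requests. The state of a node includes whether the user resides there. The
\emph{trace} of a find at $v$ in a given configuration is the sequence
$x_0=v,x_1,x_2,\ldots$, in which $x_t$ is the recipient of the $t$th
delivered message.
\end{definition}

For $t\ge1$, the node $x_t$ is adjacent to an earlier term of the trace.
Thus each initial segment of a trace is a connected set.

\begin{lemma}
\label{lem:indistinguishable}
Suppose that two configurations agree outside a set $U$ of nodes, and that
the trace of a find at $v$ in one of them first enters $U$ at its term
$x_t$. Then the trace of a find at $v$ in the other also begins with
$x_0,\ldots,x_t$.
\end{lemma}

\begin{proof}
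The nodes $x_0,\ldots,x_{t-1}$ have the same initial states in both
executions. By induction, they are activated in the same order, receive
the same messages, and send the same messages. In particular, the $t$th
delivered message has the same recipient.
\end{proof}

For a nonempty set $P\subseteq\{0,1\}^D$, let $\dir(P)$ be the set of
coordinates that are not constant on $P$. If $P$ is connected, then each
such coordinate is the direction of an edge in a spanning tree of $P$.
Hence
\begin{equation}
\label{eq:directions}
 |\dir(P)|\le|P|-1\qquad\text{for connected }P .
\end{equation}
We also need an elementary sampling estimate. Let $I$ be a uniformly
random $j$-element subset of a finite set $\Omega$, and let $S$ be a fixed
set with $|S|\le|\Omega|/400$. List the elements of $I$ in random order.
Any $\lceil j/2\rceil$ prescribed entries all belong to $S$ with
probability at most $400^{-j/2}$, and so
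\begin{equation}
\label{eq:sampling}
 \Pr\bigl[\,|I\cap S|\ge j/2\,\bigr]\le2^j\,400^{-j/2}=10^{-j}.
\end{equation}

We may assume that $D\ge10^6$. Put
\[
 b=\lfloor D/10^6\rfloor,\qquad k=800b,
\]
and note that $D\ge801k$.

\begin{definition}[Phase]
\label{def:phase}
Let the user be at $u_0$. Choose a uniformly random sequence
$\pi_1,\ldots,\pi_k$ of distinct coordinates, and obtain $u_i$ from
$u_{i-1}$ by flipping coordinate $\pi_i$. A \emph{phase} consists of $k$
\emph{rounds}. Round $i$ is a find at $u_i$, followed by the move from
$u_{i-1}$ to $u_i$.
\end{definition}

Each phase contributes exactly $2k$ to $\opt$.

\begin{lemma}[Cost of a phase]
\label{lem:phase}
From every reachable configuration $\Conf$, the expected cost of a phase
is at least $bk/4$.
\end{lemma}

\begin{proof}
Let $c_s$ be the cost of round $s$, and let $T_s$ be the set of nodes
activated in it. The find starts at $u_s$ and reaches $u_{s-1}$, so both
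endpoints of the move have been activated before the move begins. It
follows that $T_s$ is connected and that $2\le|T_s|\le c_s+1$. Cut a
depth-first tour of a spanning tree of $T_s$ into walks of at most $b$
edges. This covers $T_s$ by a family $\mathcal P_s$ of connected sets with
\begin{equation}
\label{eq:pieces}
 |\mathcal P_s|\le1+\frac{2c_s}b,
 \qquad |P|\le b+1\quad(P\in\mathcal P_s).
\end{equation}
We make these choices by a fixed rule, so that $\mathcal P_s$ is
determined by $\pi_1,\ldots,\pi_s$.

Fix $i$ with $k/2<i\le k$. Consider the trace that a find at $u_i$ would
have in the \emph{initial} configuration $\Conf$. Let $Q_i$ be the set of
its first $b+1$ terms, or of all its terms if there are fewer. The set
$Q_i$ is determined by $u_i$ and contains $u_i$. By
\eqref{eq:directions}, $|\dir(Q_i)|\le b$.

For $1\le s<i$, put $I_{s,i}=\{\pi_{s+1},\ldots,\pi_i\}$, and define the
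events
\begin{align*}
 \mathcal A_{s,i}&:\quad |I_{s,i}\cap\dir(Q_i)|\ge(i-s)/2,\\
 \mathcal B_{s,i}&:\quad
 \text{for some $P\in\mathcal P_s$, the set $S=\dir(P\cup\{u_s\})$
 satisfies}\\
 &\qquad |S|\le2k\ \text{ and }\ |I_{s,i}\cap S|\ge(i-s)/2 .
\end{align*}
We claim that
\begin{equation}
\label{eq:cheap-round}
 \{c_i\le b\}\subseteq
 \bigcup_{1\le s<i}(\mathcal A_{s,i}\cup\mathcal B_{s,i}).
\end{equation}

Suppose that $c_i\le b$. The configuration before round $i$ agrees with
$\Conf$ outside $U=T_1\cup\cdots\cup T_{i-1}$. The trace of the actual
find at $u_i$ has at most $b+1$ terms, and one of them is
$u_{i-1}\in U$. By Lemma~\ref{lem:indistinguishable}, $Q_i$ meets $U$. So
there are $s<i$, a set $P\in\mathcal P_s$, and a node $z\in Q_i\cap P$.
Put $S=\dir(P\cup\{u_s\})$. A coordinate in $S$ either varies on $P$ or
distinguishes $z$ from $u_s$. Therefore
\[
 |S|\le|\dir(P)|+d(z,u_i)+d(u_i,u_s)\le b+b+k\le2k .
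\]
In each coordinate of $I_{s,i}$ the nodes $u_s$ and $u_i$ differ, so $z$
differs from one of them. This means that
\[
 I_{s,i}\subseteq\dir(Q_i)\cup S .
\]
One of the two sets on the right contains at least half of $I_{s,i}$,
which proves \eqref{eq:cheap-round}.

We estimate the two events under different conditionings. Given $u_i$, the
sets $Q_i$ and $\{\pi_1,\ldots,\pi_i\}$ are fixed, and $I_{s,i}$ is a
uniformly random $(i-s)$-element subset of the latter. Since $i>400b$,
\eqref{eq:sampling} gives
\[
 \Pr[\mathcal A_{s,i}]\le10^{-(i-s)} .
\]
Given $\pi_1,\ldots,\pi_s$, the node $u_s$ and the family $\mathcal P_s$
are fixed, and $I_{s,i}$ is a uniformly random $(i-s)$-element subset of
the other $D-s\ge800k$ coordinates. A union bound over $\mathcal P_s$,
using \eqref{eq:sampling} and \eqref{eq:pieces}, gives
\[
 \Pr[\mathcal B_{s,i}]\le10^{-(i-s)}\Bigl(1+\frac{2\,\E c_s}b\Bigr).
\]
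As $\sum_{j\ge1}10^{-j}=1/9$, we deduce from \eqref{eq:cheap-round} that
\[
 \Pr[c_i\le b]\le\frac29+\frac2b\sum_{1\le s<i}10^{-(i-s)}\,\E c_s .
\]

Let $\Gamma=\sum_{s=1}^k\E c_s$ be the expected cost of the phase. Summing
over the $k/2$ values of $i$, we obtain
\[
 \Gamma\ge b\sum_{k/2<i\le k}\Pr[c_i>b]
 \ge b\Bigl(\frac k2-\frac k9-\frac{2\Gamma}{9b}\Bigr)
 =\frac{7bk}{18}-\frac{2\Gamma}9 .
\]
Thus $\Gamma\ge7bk/22\ge bk/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:lower}]
Let $\sigma$ consist of $N$ consecutive phases, whose coordinate sequences
are independent of one another and of the random string of the protocol.
Then $\opt(\sigma)=2kN$. Conditioned on the random string and on the
earlier phases, each phase is served by a deterministic protocol from a
fixed configuration. Lemma~\ref{lem:phase} therefore shows that the
expected cost of $\sigma$ is at least $Nbk/4$. Averaging the definition of
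competitiveness over $\sigma$ gives
\[
 \frac{Nbk}4\le2\alpha kN+\beta .
\]
Letting $N\to\infty$, we conclude that $\alpha\ge b/8$.
\end{proof}

\begin{remark}
The hypercube cannot give a larger bound, even for deterministic
protocols. If the address of the user is kept at one fixed node, then
every request costs $O(D)$. So the optimal ratio on $\{0,1\}^D$ is
$\Theta(D)$, with or without randomization.
\end{remark}

\begin{remark}
We do not know whether every network has a deterministic
$O(\log n)$-competitive protocol. Proposition~\ref{prop:degree} does not
exclude one. It counts the nodes that are read and written, whereas a
general protocol may visit many nodes on one short tour and may reuse old
records.
\end{remark}

In \emph{sequential distributed queuing}, a request at $v$ has to deliver
a message to the node $u$ that issued the preceding request, and it
contributes $d(u,v)$ to $\opt$. This is the problem of locating a shared
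object that migrates to each node that asks for it. With cost measured by
total communication as above, both of our bounds carry over.

\begin{corollary}
\label{cor:queuing}
The optimal randomized competitive ratio of sequential distributed queuing
over networks with at most $n$ nodes is $\Theta(\log n)$. Every $n$-node
network has a deterministic $O(\log^{3/2}n)$-competitive queuing protocol.
\end{corollary}

\begin{proof}
For the upper bounds, place the user at the most recent requester. Serve a
request at $v$ by a find at $v$ and then a move to $v$, which the node
that was found announces to $v$ along a shortest path.

For the lower bound, let round $i$ of a phase be a single queuing request
at $u_i$, and define its trace as for a find. The request has to reach
$u_{i-1}$, and the set $T_i$ of nodes that it activates is connected and
has at most $c_i+1$ elements. These are the only properties of a round
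used in the proof of Lemma~\ref{lem:phase}, so that lemma remains valid.
\end{proof}

\end{document}
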